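\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ma}{\mathbf}
\newcommand{\x}{\ma{x}}
\newcommand{\y}{\ma{y}}
\newcommand{\z}{\ma{z}}
\newcommand{\h}{\ma{h}}
\renewcommand{\v}{\ma{v}}
\renewcommand{\u}{\ma{u}}
\newcommand{\0}{\ma{0}}
\newcommand{\mbeta}{\boldsymbol{\beta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bfP}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\starsum}{\sideset{}{^*}\sum}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}
\newtheorem*{rem}{Remark}

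\begin{document}

\title[Integral Points on Cubic Hypersurfaces: A Short Proof]
{A Short Proof of the Theorem of Browning and Heath-Brown on Cubic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $g\in\Z[x_1,\ldots,x_n]$ be a polynomial of degree three, with leading
form $g_0$. One says that $g$ satisfies the \emph{Congruence Condition} if it
has a zero modulo every prime power. By compactness, this is the same as
having a zero in $\Z_p^n$ for every prime $p$. Write $s(g_0)$ for the
dimension of the singular locus $\nabla g_0=\0$ in $\bfP^{n-1}$, the empty set
having dimension $-1$. The purpose of this paper is to give a short proof of
the following result of Browning and Heath-Brown \cite[Theorem 1]{BHB}.

\begin{thm}\label{main}
Let $g\in\Z[x_1,\ldots,x_n]$ be a cubic polynomial with
\[
n\ge 11+s(g_0).
\]
If $g$ satisfies the Congruence Condition, then it has infinitely many zeros
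in $\Z^n$.
\end{thm}

In \cite{BHB} it is also assumed that $g_0$ is non-degenerate, but we shall
not need this.

Non-homogeneous cubic equations were studied earlier by Davenport and Lewis
\cite{DL}, and by Watson, Pleasants and Skinner, whose results are described
in \cite[\S 1]{BHB}. For a non-singular form, Theorem \ref{main} is the ten
variable theorem of Heath-Brown \cite{HB83}, which Hooley \cite{Hoo} extended
to locally soluble forms in nine variables. Very recently Bonolis, Browning,
Glas and Wang \cite{BBGW} have shown, by a much more elaborate argument, that
every integral cubic form in ten variables has a non-trivial integer zero.
Their theorem concerns forms, and does not contain Theorem \ref{main}.

The only earlier proof of Theorem \ref{main} that we know is the original one.
It is written as a series of amendments to \cite{HB83}, nearly all of which it
needs. Our proof assumes nothing from either paper. Beyond textbook material,
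it uses the estimates of Deligne and Katz recalled in \S\ref{s:prime}, both of
which are also quoted in \cite{BHB}, and the theorem of Demyanov and Lewis
\cite{Lew} that a cubic form over $\Q_p$ in at least ten variables has a
non-trivial zero.

We keep Heath-Brown's plan of applying Poisson summation and then treating
prime and square-full moduli separately. There are three simplifications.

The first is that we have no major or minor arcs, and no error terms. A
partition of unity, obtained from a theta function, gives an exact formula for
the counting function. Its terms have a majorant which is independent of the
size of the solutions, so that the asymptotic formula follows by dominated
convergence once a single series is known to converge. The Kloosterman-twisted
sums, which occupy most of \cite[\S 3]{BHB}, never arise.

The second concerns square-full moduli. The basic mean value estimate is proved
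by one application each of Poisson summation and Cauchy's inequality, and it
holds uniformly in arithmetic progressions. This uniformity lets us deduce the
estimate needed on the dual variety in a few lines. Thus the separate analysis
of \cite[\S 7]{HB83} and \cite[\S 4]{BHB}, which requires cancellation among
the numerators and a count of singular zeros modulo prime powers, is avoided.

The third is that one short lemma on $p$-adic zeros both shows that the
singular series is positive and allows us to cut down to ten variables in a
single step.

Several ingredients should be credited to others. Lemma \ref{partition} is a
version of the delta method of Duke, Friedlander and Iwaniec \cite{DFI} and
Heath-Brown \cite{HB96}, and is closest in shape to that of Marmon and Vishe
\cite[Proposition 1.2]{MV}. Lattice identities like the one behind it are known
in the theory of Eisenstein series; compare Nelson \cite{Nel}. Lemma
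\ref{hess} is due to Hooley \cite[Lemma 1]{Hoo}, who also exploited the
non-singular rational points of the dual variety, as we do in Lemma
\ref{dual}. Lemma \ref{prime} is \cite[Lemma 5]{BHB}, with the same deduction.
Lemmas \ref{rank}--\ref{mean} are versions of results in \cite{HB83}, and the
passage from forms to polynomials in Lemma \ref{rank} follows \cite{BHB}, as
does the idea of slicing. Uniformity in arithmetic progressions is also
important in \cite{BBGW}. All our lemmas are proved below.

\begin{notat}
We put $e(\alpha):=e^{2\pi i\alpha}$, $e_q(\alpha):=e(\alpha/q)$ and
$\br{t}:=(1+t^2)^{1/2}$, and we write $|\x|$ for the Euclidean norm. A starred
sum runs over reduced residue classes. The value of $\ve>0$ is arbitrarily
small and may change from line to line. Implied constants may depend on $g$,
on $\ve$ and on our fixed weight functions.

Let $M(\x)$ be the Hessian matrix of $g_0$. That of $g$ is then $M(\x)+M_1$,
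for a constant integer matrix $M_1$, and we have
\begin{equation}\label{euler}
M(\x)\y=M(\y)\x,\qquad M(\x)\x=2\nabla g_0(\x).
\end{equation}
We use freely the trivial bounds for an affine variety of dimension $k$,
defined by equations of bounded degree. In characteristic zero it has $O(H^k)$
integer points with $|\x|\le H$, for $H\ge1$, and over $\F_p$ it has $O(p^k)$
points.
\end{notat}

\section{The circle method}\label{s:circle}

Until the end of \S\ref{s:end} we assume that $g_0$ is non-singular and that
$n\ge10$. The cone $X\subset\CC^n$ defined by $g_0=0$ is then irreducible. The
morphism $\nabla g_0:\CC^n\to\CC^n$ is finite, because its components are
quadratic forms with no common non-trivial zero.

\begin{lem}\label{hess}
There is a real point $\x_0\in X$ with $\det M(\x_0)\ne0$.
\end{lem}

\begin{proof}
The restriction of $\nabla g_0$ to $X$ is finite and the characteristic is
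zero. Hence, at a general point $\x\in X$, the differential $M(\x)$ is
injective on the tangent space to $X$. But any $\y$ with $M(\x)\y=\0$ lies in
this tangent space, since $2\nabla g_0(\x).\y=\x^TM(\x)\y=0$. Thus
$\det M(\x)\ne0$, and so $g_0$ and $\det M$ are coprime. After a real linear
change of variables we may suppose that $x_1^3$ occurs in $g_0$. Choose real
$x_2,\ldots,x_n$ at which the resultant of $g_0$ and $\det M$ with respect to
$x_1$ is non-zero, and take $x_1$ to be a real root of the cubic equation
$g_0=0$.
\end{proof}

Let $\mathcal B$ be a closed ball about $\x_0$, so small that $\det M$ and one
of the derivatives $\partial g_0/\partial x_i$ are nowhere zero on
$\mathcal B$. Fix a smooth function $w\ge0$, supported in $\mathcal B$, with
$w(\x_0)>0$. We shall study
\[
N(g;P):=\sum_{\x\in\Z^n,\ g(\x)=0}w(\x/P)
\]
by means of the complete sums
\[
S(q;\v):=\starsum_{a\md q}\ \sum_{\y\md q}e_q(ag(\y)-\v.\y).
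\]
The singular series and singular integral are
\[
\mathfrak S:=\sum_{q=1}^\infty q^{-n}S(q;\0),\qquad
\mathfrak I:=\int_\R\int_{\R^n}w(\x)e(tg_0(\x))\d\x\d t.
\]

\begin{thm}\label{asymp}
Suppose that $g_0$ is non-singular and $n\ge10$. Then
\[
\lim_{P\to\infty}P^{3-n}N(g;P)=\mathfrak S\,\mathfrak I,
\]
and the limit is positive if $g$ satisfies the Congruence Condition.
\end{thm}

In place of the Farey dissection we use the functions
\[
\psi(\rho):=(2\pi\rho^2-1)e^{-\pi\rho^2},\qquad
\phi(\rho):=\sum_{j\in\Z,\ j\ne0}\psi(j\rho),
\]
the latter being defined for $\rho>0$.

\begin{lem}\label{partition}
We have $\phi(\rho)=1+O(\rho)$, and $\phi(\rho)\ll_A(1+\rho)^{-A}$ for every
$A>0$. Moreover, for any $Q>0$ and $\alpha\in\R$,
\begin{equation}\label{pou}
\sum_{q=1}^\infty\ \sum_{\substack{a\in\Z\\ \gcd(a,q)=1}}
\phi\Big(\frac qQ\br{Q^2(\alpha-a/q)}\Big)=1-\phi(Q).
\end{equation}
\end{lem}

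\begin{proof}
The estimates are clear for $\rho\ge1$. The Fourier transform of $\psi$ is
$-2\pi\xi^2e^{-\pi\xi^2}$, so Poisson summation gives
$\phi(\rho)=1-2\pi\rho^{-3}\sum_{k\in\Z}k^2e^{-\pi k^2/\rho^2}$, which yields
them for $\rho\le1$.

A lattice $\Lambda\subset\R^2$ of determinant $1$ is carried to its dual by a
quarter turn. Hence
$\Theta(\tau):=\sum_{\lambda\in\Lambda}e^{-\pi\tau|\lambda|^2}$ satisfies
$\Theta(\tau)=\tau^{-1}\Theta(1/\tau)$. On differentiating at $\tau=1$ we
obtain $2\Theta'(1)+\Theta(1)=0$, which says that
\[
\sum_{\lambda\in\Lambda,\ \lambda\ne0}\psi(|\lambda|)=1.
\]
Collecting together the multiples of each primitive vector, we see that
$\sum\phi(|\lambda|)=1$, where $\lambda$ now runs over the primitive vectors
up to sign. Apply this to
\[
\Lambda=\{(q/Q,\,Q(q\alpha-a)):q,a\in\Z\}.
\]
The primitive vector with $q=0$ contributes $\phi(Q)$, and those with $q\ge1$
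give the left side of \eqref{pou}.
\end{proof}

Let $S(\alpha):=\sum_{\x\in\Z^n}w(\x/P)e(\alpha g(\x))$ and take $Q=P^{3/2}$.
We multiply \eqref{pou} by $S(\alpha)$, integrate over $[0,1]$, and substitute
$\alpha=a/q+t/P^3$. Since $S(\alpha)$ has period $1$, the result is
\[
(1-\phi(Q))N(g;P)=P^{-3}\sum_{q=1}^\infty\int_\R\phi(q\br t/Q)
\starsum_{a\md q}S(a/q+t/P^3)\d t.
\]
Poisson summation in each residue class modulo $q$ now gives
\begin{equation}\label{exact}
(1-\phi(Q))P^{3-n}N(g;P)=\sum_{q=1}^\infty\int_\R\sum_{\v\in\Z^n}
q^{-n}S(q;\v)K_P(q,\v,t)\d t,
\end{equation}
where
\[
K_P(q,\v,t):=\phi(q\br t/Q)\,I_P(t;P\v/q),\qquad
I_P(t;\mbeta):=\int w(\x)e(tg_P(\x)+\mbeta.\x)\d\x,
\]
and $g_P(\x):=P^{-3}g(P\x)$. The coefficients of $g_P-g_0$ are $O(1/P)$.

\begin{lem}\label{integral}
For all sufficiently large $P$ and any $A>0$ we have
\begin{equation}\label{Ibound}
I_P(t;\mbeta)\ll_A\br t^{-n/2}(1+|\mbeta|/\br t)^{-A}
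\end{equation}
and
\begin{equation}\label{Kbound}
K_P(q,\v,t)\ll(\br t+|\v|^3/q)^{-n/2},
\end{equation}
with implied constants independent of $P$.
\end{lem}

\begin{proof}
Suppose that $|\mbeta|\ge C\br t$, for a large constant $C$. On $\mathcal B$
the gradient of the phase is then $\gg|\mbeta|$, while its higher derivatives
are $O(|\mbeta|)$. Repeated integration by parts gives
$I_P(t;\mbeta)\ll_A|\mbeta|^{-A-n/2}$, which suffices for \eqref{Ibound}.

In the remaining case we need $I_P(t;\mbeta)\ll\br t^{-n/2}$. Since
$g_P(\x+\h)-g_P(\x-\h)=2\h.\nabla g_P(\x)+2g_0(\h)$, we have
\[
|I_P(t;\mbeta)|^2\ll\int_{|\h|\ll1}
\Big|\int w(\x+\h)w(\x-\h)e(2t\h.\nabla g_P(\x))\d\x\Big|\d\h.
\]
The inner integrand is supported in $\mathcal B$, by convexity. There the phase
has gradient $2t(M(\x)+P^{-1}M_1)\h$, which is $\gg|t||\h|$ for large $P$, and
its higher derivatives are $O(|t||\h|)$. The inner integral is therefore
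$O((1+|t||\h|)^{-n-1})$, and integration over $\h$ gives $O(\br t^{-n})$. This
proves \eqref{Ibound}.

Finally put $R=q\br t$. Since $Q^2=P^3$ we have
\[
(1+R/Q)^2(1+P|\v|/R)^3\ge1+|\v|^3/R.
\]
Thus Lemma \ref{partition} with $A=n$ and \eqref{Ibound} with $A=3n/2$ give
$K_P\ll\br t^{-n/2}(1+|\v|^3/R)^{-n/2}$, which is \eqref{Kbound}.
\end{proof}

The integral over $t$ of the right side of \eqref{Kbound} is
$O((1+|\v|^3/q)^{1-n/2})$. We may therefore apply dominated convergence to
\eqref{exact} as soon as we know that
\begin{equation}\label{series}
\sum_{q=1}^\infty\sum_{\v\in\Z^n}
\frac{|S(q;\v)|}{q^{n/2+1}}\,(q+|\v|^3)^{1-n/2}<\infty.
\end{equation}
The next two sections provide the estimates needed for this.

\section{The sum $S(q;\v)$ for prime moduli}\label{s:prime}

Let $p>3$, and let $f\in\F_p[x_1,\ldots,x_n]$ be a cubic polynomial whose
leading form $f_0$ is non-singular. Deligne \cite[Th\'eor\`eme 8.4]{Del} proved
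that
\begin{equation}\label{deligne}
\Big|\sum_{\x\in\F_p^n}e_p(f(\x))\Big|\le2^np^{n/2}.
\end{equation}
Suppose in addition that $\v\in\F_p^n$ is non-zero, and that the scheme
$f_0(\x)=\v.\x=0$ in $\bfP^{n-1}$ is smooth of dimension $n-3$. Then
\begin{equation}\label{katz}
\sum_{\x\in\F_p^n,\ f(\x)=0}e_p(\v.\x)\ll_np^{(n-1)/2}.
\end{equation}
This is the estimate of Katz \cite[Theorem 4]{Katz} for the projective closure
of $f=0$, which is geometrically integral, in the case where the two singular
loci at infinity are empty.

Since $\nabla g_0$ is finite, $\nabla g_0(X)$ is a closed irreducible cone of
dimension $n-1$, defined over $\Q$. It is thus the zero set of a primitive,
absolutely irreducible form $g^*\in\Z[v_1,\ldots,v_n]$, the dual form of $g_0$.
As $g_0$ is irreducible, there is an identity
\begin{equation}\label{dualid}
g^*(\nabla g_0(\x))=g_0(\x)G(\x),\qquad G\in\Q[x_1,\ldots,x_n].
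\end{equation}

\begin{lem}\label{prime}
For every prime $p$ and every $\v\in\Z^n$ we have
\[
S(p;\v)\ll p^{(n+1)/2}\gcd(p,g^*(\v))^{1/2}.
\]
\end{lem}

\begin{proof}
We may ignore finitely many primes, and so assume that $p>3$, that $g_0$ is
non-singular modulo $p$, and that $G$ is $p$-integral. If $p\mid g^*(\v)$ we
apply \eqref{deligne} for each $a$. If $p\nmid g^*(\v)$ then $p\nmid\v$, so we
may add the vanishing term $a=0$ to obtain
\[
S(p;\v)=p\sum_{\y\in\F_p^n,\ g(\y)=0}e_p(-\v.\y).
\]
At a singular point of $g_0(\x)=\v.\x=0$ over $\overline{\F}_p$ we would have
$\nabla g_0(\x)=\lambda\v$ with $\lambda\ne0$, and \eqref{dualid} would give
$p\mid g^*(\v)$. Hence \eqref{katz} applies.
\end{proof}

Lemma \ref{prime} is weakest when $g^*(\v)=0$, but such vectors are rare.

\begin{lem}\label{dual}
For $V\ge1$ there are $O(V^{n-2})$ vectors $\v\in\Z^n$ with $|\v|\le V$ and
$g^*(\v)=0$.
\end{lem}

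\begin{proof}
Those with $\nabla g^*(\v)=\0$ lie on a variety of dimension at most $n-2$, so
we may suppose that $\nabla g^*(\v)\ne\0$. Differentiating \eqref{dualid} and
using \eqref{euler}, we find that
\[
M(\x)\,(\nabla g^*)(\nabla g_0(\x))=\tfrac12G(\x)M(\x)\x\qquad(\x\in X).
\]
By Lemma \ref{hess} the matrix $M(\x)$ is invertible on a dense subset of $X$.
Hence $(\nabla g^*)(\nabla g_0(\x))=\frac12G(\x)\x$ on all of $X$.

Now write $\v=\nabla g_0(\x)$ with $\x\in X$. Then $\x$ is a non-zero multiple
of the integer vector $\nabla g^*(\v)$. Thus $\v=\lambda\nabla g_0(\y)$, with
$\y\in\Z^n$ primitive and $\lambda$ a non-zero rational number. By the
Nullstellensatz there are positive integers $D$ and $m$ such that each
$Dx_i^m$ lies in the ideal of $\Z[x_1,\ldots,x_n]$ generated by the partial
derivatives of $g_0$. The highest common factor of the entries of
$\nabla g_0(\y)$ therefore divides $D$, whence $D\lambda\in\Z$. Since
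$|\nabla g_0(\y)|\gg|\y|^2$, it follows that $|\y|\ll V^{1/2}$ and
$\lambda\ll V$. This leaves $O(V^{n/2+1})$ possibilities, and $n/2+1\le n-2$.
\end{proof}

\section{The sum $S(q;\v)$ for square-full moduli}\label{s:full}

For square-free $d$ we put
\[
\nu_d(\x):=\#\{\y\md d:(M(\x)+M_1)\y\equiv\0\md d\}.
\]

\begin{lem}\label{rank}
For $0\le k\le n$ and $H>0$ there are $O(H^k)$ vectors $\h\in\Z^n$ with
$|\h|\le H$ for which $M(\h)$ has rank $k$. Moreover
\begin{equation}\label{nu}
\sum_{\x\md d}\nu_d(\x)\ll d^{n+\ve}.
\end{equation}
\end{lem}

\begin{proof}
Let $Z$ be the cone $M(\x)\y=\0$ in affine $2n$-space, taken over $\CC$ or over
$\overline{\F}_p$ for a large prime $p$. By \eqref{euler} it meets the
$n$-dimensional space $\x=\y$ only at the origin, so $\dim Z\le n$. The fibre
of $Z$ above a point where $M$ has rank $k$ has dimension $n-k$. Such points
therefore lie on a variety of dimension at most $k$. This gives the first
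claim for $H\ge1$, and for $H<1$ only $\h=\0$ and $k=0$ occur.

For a given $\y$, the congruence $M(\y)\x\equiv-M_1\y\md p$ has no more
solutions $\x$ than the congruence $M(\y)\x\equiv\0\md p$. Hence
$\sum_\x\nu_p(\x)\le\#Z(\F_p)\ll p^n$, the last bound being trivial for small
$p$. Now \eqref{nu} follows from the Chinese Remainder Theorem.
\end{proof}

For the rest of this section $r\ge1$ is square-full. We write $r=c^2d$ with $d$
square-free, so that $d\mid c$, and we define
\[
T(r;\v):=\frac1r\starsum_{a\md r}\
\sum_{\substack{\x\md c\\ a\nabla g(\x)\equiv\v\md c}}\nu_d(\x)^{1/2}.
\]

\begin{lem}\label{phase}
If $\gcd(b,r)=1$ then $|S(r;b\v)|\le r^{n/2+1}T(r;\v)$.
\end{lem}

\begin{proof}
Since $T(r;b\v)=T(r;\v)$ we may take $b=1$. In $S(r;\v)$ put $\y=\x+c\z$, where
$\x$ runs over fixed representatives modulo $c$ and $\z$ runs modulo $cd$. As
$r\mid c^3$, the sum over $\z$ is, up to a factor of modulus $1$,
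\[
\sum_{\z\md{cd}}e_{cd}\big(\z.(a\nabla g(\x)-\v)\big)\,e_d(aF_\x(\z)),
\]
where the quadratic form $F_\x(\z)=\frac12\z^T(M(\x)+M_1)\z$ has integer
coefficients. The second factor has period $d$, so the sum vanishes unless
$a\nabla g(\x)\equiv\v\md c$. In that case it is $c^n$ times a quadratic Gauss
sum modulo $d$. Squaring and differencing shows that the Gauss sum has modulus
at most $d^{n/2}\nu_d(\x)^{1/2}$. Since $c^nd^{n/2}=r^{n/2}$, the lemma
follows.
\end{proof}

We come now to the mean value estimate.

\begin{lem}\label{mean}
Uniformly for $U\ge r^{1/3}$, for $\v_0\in\Z^n$, and for integers $\ell$
coprime to $r$, we have
\[
\sum_{|\u|\le U}T(r;\v_0+\ell\u)\ll r^\ve U^n.
\]
\end{lem}

\begin{proof}
It is enough to prove this bound for the inner sum in $T$, with $a$ fixed. The
condition $a\nabla g(\x)\equiv\v_0+\ell\u\md c$ may be written as
$\u\equiv b\nabla g(\x)+\u_0\md c$, where $\gcd(b,c)=1$. Fix a Schwartz
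function $W\ge0$ on $\R^n$ which is at least $1$ on the unit ball, and whose
Fourier transform is supported in that ball. We insert the weight $W(\u/U)$,
drop the condition $|\u|\le U$, and apply Poisson summation in $\u$. Our sum is
then
\begin{equation}\label{afterpoisson}
\ll\frac{U^n}{c^n}\sum_{|\h|\le H}|E(\h)|,\qquad
E(\h):=\sum_{\x\md c}\nu_d(\x)^{1/2}e_c(b\h.\nabla g(\x)),
\end{equation}
where $H:=c/U$.

Split $E(\h)$ into residue classes modulo $d$. Cauchy's inequality and
\eqref{nu} give
\[
|E(\h)|^2\ll d^{n+\ve}\sum_{\y\md{c/d}}\ \sum_{\x\md c}
e_c\big(b\h.(\nabla g(\x+d\y)-\nabla g(\x))\big).
\]
The quadratic polynomial $\h.\nabla g(\x)$ has Hessian matrix $M(\h)$, so the
argument of $e_c$ is $bd\,\x^TM(\h)\y$ plus a term independent of $\x$. Hence
\[
|E(\h)|^2\ll d^{n+\ve}c^n\,\#\{\y\md{c/d}:M(\h)\y\equiv\0\md{c/d}\}.
\]
Suppose that $M(\h)$ has rank $k$ over $\Q$, and choose a non-zero $k\times k$
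minor $\Delta$, with $\Delta=1$ if $k=0$. Then $\Delta\ll H^k$. Once the $n-k$
coordinates of $\y$ not involved in this minor are fixed, there are at most
$|\Delta|$ choices for the others, as one sees from the Smith normal form. Thus
\[
|E(\h)|^2\ll d^{n+\ve}c^n(c/d)^{n-k}H^k=d^\ve c^{2n}(dH/c)^k.
\]
By Lemma \ref{rank} there are $O(H^k)$ such vectors $\h$, and so the bound in
\eqref{afterpoisson} is
\[
\ll d^\ve U^n\sum_{k=0}^n(dH^3/c)^{k/2}.
\]
This suffices, since $dH^3/c=r/U^3\le1$.
\end{proof}

The estimate on the dual variety is a consequence. We set $\delta:=1/(2n)$.

\begin{lem}\label{meandual}
If $r\le V^3$ then
\[
\sum_{|\v|\le V,\ g^*(\v)=0}T(r;\v)\ll r^{1/2}V^{n-1-\delta+\ve}.
\]
\end{lem}

\begin{proof}
Denote the sum by $\Sigma$. We may assume that $V$ is large in terms of $\ve$.
Lemma \ref{mean} with $U=r^{1/3}$ shows that $T(r;\v)\ll r^{n/3+\ve}$ for every
$\v$, so that Lemma \ref{dual} gives
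\begin{equation}\label{first}
\Sigma\ll r^{n/3}V^{n-2+\ve}.
\end{equation}

For a second bound, let $Y:=V^{1+\ve}r^{-1/3}$. Since $Y\ge V^\ve$ and $r$ has
$O(\log V)$ prime factors, there is a prime $\ell\nmid r$ with $Y<\ell\le2Y$.
The form $g^*$ is primitive, so its zeros occupy $O(\ell^{n-1})$ residue
classes modulo $\ell$. In any one class, the vectors with $|\v|\le V$ take the
shape $\v_0+\ell\u$ with $|\u|\le2V/\ell\le2r^{1/3}$. Hence Lemma \ref{mean}
gives
\begin{equation}\label{second}
\Sigma\ll\ell^{n-1}r^{n/3+\ve}\ll r^{1/3}V^{n-1+\ve}.
\end{equation}
Now take the geometric mean of \eqref{first} and \eqref{second}, with weights
$\delta$ and $1-\delta$. The exponent of $r$ is $(n\delta+1-\delta)/3<1/2$, as
required.
\end{proof}

\section{Proof of Theorem \ref{asymp}}\label{s:end}

We first establish \eqref{series}. For coprime $q_1$ and $q_2$ the Chinese
Remainder Theorem gives
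$S(q_1q_2;\v)=S(q_1;\bar q_2\v)S(q_2;\bar q_1\v)$, where
$q_1\bar q_1+q_2\bar q_2=1$. Write $q=mr$ with $m$ square-free, $r$ square-full
and $\gcd(m,r)=1$. As $g^*$ is homogeneous, Lemmas \ref{prime} and \ref{phase}
yield
\[
\frac{|S(q;\v)|}{q^{n/2+1}}\ll
m^\ve\Big(\frac{\gcd(m,g^*(\v))}{m}\Big)^{1/2}T(r;\v).
\]
The sum $\sum_{m\le Y}(\gcd(m,k)/m)^{1/2}$ is at most $Y$ if $k=0$. If $k\ne0$
it is at most $\sum_{j\mid k}\sum_{m'\le Y/j}m'^{-1/2}\ll|k|^\ve Y^{1/2}$. For
$V\ge1$, Lemmas \ref{mean} and \ref{meandual} therefore give
\begin{align*}
\sum_{q\le V^3}\sum_{|\v|\le V}\frac{|S(q;\v)|}{q^{n/2+1}}
&\ll V^\ve\sum_{r\le V^3}\Big\{\Big(\frac{V^3}r\Big)^{1/2}V^n
+\frac{V^3}r\,r^{1/2}V^{n-1-\delta}\Big\}\\
&\ll V^{n+2-\delta+\ve},
\end{align*}
since the sum of $r^{-1/2}$ over square-full $r\le V^3$ is $O(\log2V)$. Hence
the terms of \eqref{series} with $V^3/8<q+|\v|^3\le V^3$ contribute
\begin{equation}\label{dyadic}
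\ll V^{3-3n/2}\,V^{n+2-\delta+\ve}=V^{(10-n)/2-\delta+\ve}.
\end{equation}
As $n\ge10$ we may sum over $V=1,2,4,\ldots$, and \eqref{series} follows.

Now fix $q$, $\v$ and $t$, and let $P\to\infty$. If $\v\ne\0$ then
$K_P(q,\v,t)\to0$, by \eqref{Ibound}. On the other hand
$K_P(q,\0,t)\to\int w(\x)e(tg_0(\x))\d\x$ and $\phi(Q)\to0$, by Lemma
\ref{partition}. Dominated convergence in \eqref{exact} therefore shows that
$P^{3-n}N(g;P)\to\mathfrak S\,\mathfrak I$.

To see that $\mathfrak I>0$ we take $u=g_0(\x)$ as a coordinate on $\mathcal B$
in place of $x_i$. The inner integral in $\mathfrak I$ becomes
$\int\omega(u)e(tu)\d u$, where $\omega$ is smooth and compactly supported,
and $\omega(0)>0$ because $w(\x_0)>0$. Fourier inversion gives
$\mathfrak I=\omega(0)$.

The terms of \eqref{series} with $\v=\0$ show that $\mathfrak S$ converges
absolutely. It is thus the absolutely convergent product of the densities
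\[
\sigma_p=\lim_{k\to\infty}p^{k(1-n)}\#\{\x\md{p^k}:g(\x)\equiv0\md{p^k}\}.
\]
By Hensel's lemma, $\sigma_p>0$ if $g$ has a non-singular zero in $\Z_p^n$. The
next lemma therefore completes the proof of Theorem \ref{asymp}.

\begin{lem}\label{local}
Let $f\in\Z_p[x_1,\ldots,x_n]$ be a cubic polynomial with $n\ge10$, whose
leading form $f_0$ is non-singular over $\Q_p$. If $f$ has a zero in $\Z_p^n$,
then it has one at which $\nabla f\ne\0$.
\end{lem}

\begin{proof}
We move the given zero to the origin, and we may suppose that it is singular.
Then $f=f_0+f_1$ for a quadratic form $f_1$. If $f_1$ vanishes identically,
the theorem of Demyanov and Lewis provides a non-zero $\u\in\Z_p^n$ with
$f_0(\u)=0$, and this zero is non-singular.

Otherwise choose a non-zero $\u_0\in\Z_p^n$ with $f_1(\u_0)=0$, as we may since
$n\ge5$. If $f_0(\u_0)=0$ then $f(t\u_0)=0$ for every $t\in\Z_p$, while
$\nabla f(t\u_0)=t^2\nabla f_0(\u_0)+t\nabla f_1(\u_0)$ vanishes for at most
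two values of $t$. If $f_0(\u_0)\ne0$ we choose $\u\in\Z_p^n$ with
$f_1(\u)\ne0$, so close to $\u_0$ that $f_0(\u)\ne0$ and
$t_0:=-f_1(\u)/f_0(\u)$ lies in $\Z_p$. Then $t_0$ is a simple root of
$f(t\u)=t^3f_0(\u)+t^2f_1(\u)$, so that $t_0\u$ is a non-singular zero of $f$.
\end{proof}

\begin{rem}
Although Theorem \ref{main} does not need it, the argument gives a power saving
like that in \cite[Theorem 2]{BHB}. By \eqref{dyadic}, the series
\eqref{series} still converges when its exponent $1-n/2$ is increased by
$\delta/4$. For $\eta>0$ the part of \eqref{exact} with
$q\br t+|\v|^3>P^\eta$, and likewise its limit, is therefore
$O(P^{-\eta\delta/4})$. In the remaining part $K_P$ differs from its limit by
$O(P^{\eta-1})$, which produces a total error $O(P^{-1+O(\eta)})$. It remains
to take $\eta$ small.
\end{rem}

\section{Proof of Theorem \ref{main}: a linear section}

We now allow $g_0$ to be singular. The hypothesis of Theorem \ref{main} says
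that $9+s(g_0)<n-1$. A general $9$-plane in $\bfP^{n-1}$ therefore misses the
singular locus, and by Bertini's theorem the restriction of $g_0$ to it is
non-singular. Since rational points are dense in the Grassmannian, we can
choose such a plane over $\Q$. After a unimodular change of variables we may
then write $g=g(\x,\y)$, with $\x\in\Z^{10}$ and $\y\in\Z^{n-10}$, where
$f_0(\x):=g_0(\x,\0)$ is non-singular. Whatever the value of $\y$, the
polynomial $g(\,\cdot\,,\y)$ has leading form $f_0$. By Theorem \ref{asymp} it
suffices to find one $\y\in\Z^{n-10}$ for which $g(\,\cdot\,,\y)$ satisfies the
Congruence Condition.

Suppose that $p>3$ and that $f_0$ is non-singular modulo $p$. For any $\y$, it
follows from \eqref{deligne} that $g(\,\cdot\,,\y)$ has at least
$p^9-2^{10}p^5$ zeros in $\F_p^{10}$. Its ten partial derivatives are
quadratics with no common zero at infinity, so they have at most $2^{10}$
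common zeros, by B\'ezout's theorem. Thus there is a $p_0$, independent of
$\y$, such that $g(\,\cdot\,,\y)$ has a non-singular zero modulo $p$ for every
$p>p_0$. This lifts to a zero in $\Z_p^{10}$.

For each $p\le p_0$, the Congruence Condition provides a zero $(\x_p,\y_p)$ of
$g$ in $\Z_p^n$. Applying Lemma \ref{local} to $g(\,\cdot\,,\y_p)$, we may
assume that $\x_p$ is a non-singular zero of this polynomial. Hensel's lemma
then shows that $g(\,\cdot\,,\y)$ has a zero in $\Z_p^{10}$ whenever $\y$ is
sufficiently close to $\y_p$. By the Chinese Remainder Theorem there is a
$\y\in\Z^{n-10}$ which meets this requirement for all $p\le p_0$ at once. For
this $\y$, Theorem \ref{asymp} shows that $g(\x,\y)=0$ has $\gg P^7$ integer
solutions with $|\x|\ll P$, for all large $P$. This proves Theorem
\ref{main}.

\begin{thebibliography}{99}

\bibitem{BBGW}
D. Bonolis, T. Browning, J. Glas and V.Y. Wang, The Artin--Davenport conjecture
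on cubic forms. arXiv:2610.08226 (2026).

\bibitem{BHB}
T.D. Browning and D.R. Heath-Brown, Integral points on cubic hypersurfaces.
\emph{Analytic number theory: essays in honour of Klaus Roth}, 75--90,
Cambridge Univ. Press, 2009; arXiv:math/0611086.

\bibitem{DL}
H. Davenport and D.J. Lewis, Non-homogeneous cubic equations.
\emph{J. London Math. Soc.} \textbf{39} (1964), 657--671.

\bibitem{Del}
P. Deligne, La conjecture de Weil. I.
\emph{Publ. Math. IH\'ES} \textbf{43} (1974), 273--307.

\bibitem{DFI}
W. Duke, J. Friedlander and H. Iwaniec, Bounds for automorphic $L$-functions.
\emph{Invent. Math.} \textbf{112} (1993), 1--8.

\bibitem{HB83}
D.R. Heath-Brown, Cubic forms in ten variables.
\emph{Proc. London Math. Soc.} (3) \textbf{47} (1983), 225--257.

\bibitem{HB96}
D.R. Heath-Brown, A new form of the circle method, and its application to
quadratic forms. \emph{J. reine angew. Math.} \textbf{481} (1996), 149--206.

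\bibitem{Hoo}
C. Hooley, On nonary cubic forms.
\emph{J. reine angew. Math.} \textbf{386} (1988), 32--98.

\bibitem{Katz}
N.M. Katz, Estimates for ``singular'' exponential sums.
\emph{Internat. Math. Res. Notices} (1999), no.~16, 875--899.

\bibitem{Lew}
D.J. Lewis, Cubic homogeneous polynomials over $p$-adic number fields.
\emph{Ann. of Math.} (2) \textbf{56} (1952), 473--478.

\bibitem{MV}
O. Marmon and P. Vishe, On the Hasse principle for quartic hypersurfaces.
\emph{Duke Math. J.} \textbf{168} (2019), 2727--2799.

\bibitem{Nel}
P.D. Nelson, Evaluating modular forms on Shimura curves.
\emph{Math. Comp.} \textbf{84} (2015), 2471--2503.

\end{thebibliography}

\end{document}
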